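\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{enua}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

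\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}

\title{Wreath modules and the simple modules of quantum wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Nakano and Xiang gave a criterion for a module $M$ over an algebra $B$ to produce wreath modules over a quantum wreath product $B\wr\cH(d)$, assuming that the coefficients of the quadratic relation act by scalars. We remove this assumption. When the wreath relation is twisted by the flip and the field is algebraically closed, we determine which finite-dimensional simple modules $M$ produce wreath modules. The remaining ones lie on projective lines, along which the quantum wreath product is governed by an affine Hecke algebra of type A. This leads to a classification of all finite-dimensional simple $B\wr\cH(d)$-modules, for an arbitrary algebra $B$ and in any characteristic. In particular, the labeling by multipartitions that had been observed in semisimple examples holds for every semisimple finite-dimensional quantum wreath product with the flip. It can fail for other twists.
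\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum Wreath Products}
In \cite{LNX24}, Lai, Nakano and Xiang attached algebras $A_d=B\wr\cH(d)$ to a $K$-algebra $B$, two elements $S,R\in B\otimes B$, and two maps $\sigma,\rho\in\End_K(B\otimes B)$. The algebra $A_d$ is generated by $B^{\otimes d}$ and elements $H_1,\dots,H_{d-1}$, which satisfy the braid relations of the symmetric group $\Sigma_d$ and
\begin{equation}\label{eq:rel}
H_i^2=S_iH_i+R_i,\qquad H_iz=\sigma_i(z)H_i+\rho_i(z)\quad(z\in B^{\otimes d}).
\end{equation}
The subscript $i$ refers to the tensor factors $i$ and $i+1$. This family contains the affine and degenerate affine Hecke algebras of type A, the Yokonuma--Hecke algebras, the modified Ariki--Koike algebras and the Hu algebras. In each of these $\sigma$ is the flip $f\otimes g\mapsto g\otimes f$. Unless stated otherwise, we assume:
\begin{equation}\label{asm}
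\text{$K$ is an algebraically closed field, $\sigma$ is the flip, and every $A_d$ has a PBW basis.}
\end{equation}
Nothing is assumed about the algebra $B$ or about the characteristic of $K$.

\subsection{Wreath Modules}
For $s,r\in K$, let $\cH_d(s,r)$ be the Hecke algebra of $\Sigma_d$ with quadratic relations $h_i^2=sh_i+r$. Given a $B$-module $M$, maps $\sigma^M,\rho^M\in\End_K(M\otimes M)$ and an $\cH_d(s,r)$-module $N$, the \emph{wreath module} $M\wr N$ of \cite{LNX25} is the $B^{\otimes d}$-module $M^{\otimes d}\otimes N$ with the operators
\begin{equation}\label{eq:action}
H_i(m\otimes n)=\sigma^M_i(m)\otimes h_in+\rho^M_i(m)\otimes n .
\end{equation}
The main theorem of \cite{LNX25} assumes that $S$ and $R$ act on $M\otimes M$ as the scalars $s$ and $r$. It then gives equations (M2), (M4)--(M7) on $(\sigma^M,\rho^M)$ which express that \eqref{eq:action} is an $A_d$-action. These equations are solved there one example at a time. Our first result removes the assumption and settles the existence of wreath modules for simple $M$.

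Let $\{L_a\}_{a\in I}$ represent the finite-dimensional simple $B$-modules. We call the elements of $I$ \emph{colors}. Write $\fm_a$ for the annihilator of $L_a$, and $\fm_{aa}=\fm_a\otimes B+B\otimes\fm_a$. The color $a$ is called \emph{ground} if $\rho(\fm_{aa})\subseteq\fm_{aa}$, and \emph{affine} otherwise. Let $P$ denote the flip operator on $L_a\otimes L_a$.

\begin{mainthm}[Propositions \ref{prop:criterion} and \ref{prop:local}, Theorem \ref{thm:wreath}]\label{thmA}
Let $d\ge2$.
\begin{enua}
\item For any commutative ring $K$, any $\sigma$, any $M$ and any $(s,r)$, formula \eqref{eq:action} defines an $A_d$-action for all $N$ if and only if \textup{(M2)} and \textup{(M4)} hold, together with \textup{(M5)--(M7)} when $d\geq3$.
\item Some nonzero $A_d$-module restricts to a direct sum of copies of $L_a^{\otimes d}$ if and only if $a$ is ground. In that case the equations have a solution with $\sigma^M=P$ and suitable $(s_a,r_a)$, and $N\mapsto L_a\wr N$ is an equivalence from $\cH_d(s_a,r_a)$-modules onto the $A_d$-modules with such a restriction.
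\item If $a$ is affine, then the $\fm_a$-adic completion of $B$ is $\End(L_a)[[x]]$. In particular, all colors are ground when $\dim B<\infty$.
\end{enua}
\end{mainthm}

\subsection{Simple Modules}
It is observed in \cite[\S1.3.3]{LNX25} that, in the known finite-dimensional split semisimple examples, the simple modules are induced from wreath modules and are labeled by multipartitions. We classify the finite-dimensional simple modules without assuming that $A_d$ is semisimple or finite-dimensional.

The main difficulty lies in the affine colors. We show that they give rise only to the classical affine Hecke algebras $\HH_d(\beta,\lambda)$ recalled in Section \ref{sec:models}. The \emph{colors of} a finite-dimensional $A_d$-module are those occurring in the composition factors of its restriction to $B^{\otimes d}$.

\begin{mainthm}[Theorem \ref{thm:lines}]\label{thmB}
The affine colors are partitioned into subsets, called \emph{lines}, with the following property. For each line $\cL$ there are an injection $y:\cL\to K$ and parameters $(\beta,\lambda)$ such that, for all $d$, the category of finite-dimensional $A_d$-modules with colors in $\cL$ is equivalent to the category of finite-dimensional $\HH_d(\beta,\lambda)$-modules on which $y_1,\dots,y_d$ have eigenvalues in $y(\cL)$.
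\end{mainthm}

A \emph{type} is either a single ground color or a line. For a type $v$, let $\Irr(v,m)$ be the set of finite-dimensional simple $A_m$-modules with colors in $v$. Theorems \ref{thmA} and \ref{thmB} describe this set in terms of a finite or an affine Hecke algebra.

To distinct types $v,w$ we attach an explicit scalar $\gamma_{vw}=\gamma_{wv}$, and we call $v,w$ \emph{linked} if $\gamma_{vw}=0$. Two words in the alphabet of types are \emph{equivalent} if they differ by interchanges of adjacent letters that are not linked. In each equivalence class of words of length $d$, fix a word $v_1^{\mu_1}\cdots v_\ell^{\mu_\ell}$ with $\ell$ minimal. Let $\ind_\mu^d$ denote induction from the parabolic subalgebra $A_{\mu_1}\otimes\dots\otimes A_{\mu_\ell}$.

\begin{mainthm}[Section \ref{sec:class}]\label{thmC}
For each fixed word $v_1^{\mu_1}\cdots v_\ell^{\mu_\ell}$ and each choice of $D_j\in\Irr(v_j,\mu_j)$, the module
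\[
\ind_\mu^d(D_1\boxtimes\dots\boxtimes D_\ell)
\]
has a simple head. These heads form a complete set of pairwise non-isomorphic finite-dimensional simple $A_d$-modules. The induced module is itself simple if and only if no two of $v_1,\dots,v_\ell$ are linked.
\end{mainthm}

\begin{maincor}[Section \ref{sec:fd}]\label{corD}
Suppose that $\dim B<\infty$ and $d\ge2$. Then $A_d$ is semisimple if and only if $B$ is semisimple, no two colors are linked, and every $\cH_d(s_a,r_a)$ is semisimple. In that case the simple $A_d$-modules are indexed by the $I$-tuples of partitions $(\nu_a)$ of total size $d$. They are the modules $\ind_\mu^d\big(\boxtimes_{a}\,L_a\wr S^{\nu_a}\big)$, where $\mu_a=|\nu_a|$ and $S^{\nu_a}$ is the simple $\cH_{\mu_a}(s_a,r_a)$-module labeled by $\nu_a$.
\end{maincor}

For other choices of $\sigma$, the labeling by multipartitions can fail (Example \ref{ex:id}). We do not give a classification for such $\sigma$, and we do not treat superalgebras.

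\subsection{Earlier Work}
Simple modules have been classified for several families built from a group algebra or a Frobenius algebra: by Wan and Wang \cite{WW08}, by Cui and Wan \cite{CW15}, and by Savage \cite{Sa20}. The closest result is that of Mathas and Stroppel \cite{MS26}. They reduce the classification for their Rees affine Frobenius Hecke superalgebras to that for algebras of Hecke, Clifford or wreath type. In all of these works the base algebra and the relations are given explicitly. Here the corresponding structure has to be deduced from the PBW property alone. The results of \cite{Sa20,MS26} include superalgebras, so they are not wholly contained in ours.

Minets \cite{Mi26} observed that $\rho$ is inner after localization in the examples of interest, and took this as a hypothesis. The substitution $H\mapsto H-c$, the central element $\gamma$, and the role of the associative Yang--Baxter equation all appear in his paper. We prove that, after completion, innerness is automatic under \eqref{asm}.

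The use of completions and intertwiners goes back to Lusztig \cite{Lu89}. The idea of recovering a curve from the coefficients of a formal $r$-matrix comes from the geometric theory of the classical Yang--Baxter equation \cite{BG18,Ab21}, and Abedin \cite{Ab23} has applied it to an associative analog. The normal form for words in Theorem \ref{thmC} is the one familiar from graph products of groups \cite{Gr90}.

\section{Basic Definitions}

\subsection{Conventions}
For $f\in B$, write $f_1=f\otimes1$ and $f_2=1\otimes f$. For a two-fold tensor $Z$, let $Z^{ij}$ be its copy in the factors $i$ and $j$, so that $Z_i=Z^{i,i+1}$ and $Z^{21}=\sigma(Z)^{12}$.

The algebra $A_d$ has a \emph{PBW basis} if $\{H_w\}_{w\in\Sigma_d}$ is a basis of $A_d$ as a left $B^{\otimes d}$-module. By \cite[Theorem 3.3.1]{LNX24}, it is then also a basis on the right, and the property holds for all $d$ once it holds for $d=3$. By the same theorem, \eqref{asm} implies the following identities, which we number as in \cite{LNX25}:
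\begin{gather}
\rho(zz')=\sigma(z)\rho(z')+\rho(z)z', \tag{P2}\label{P2}\\
\sigma(S)S+\rho(S)+\sigma(R)=S^2+R, \tag{P3}\label{P3}\\
\rho_1(S^{13})=\rho_2(S^{13})=\rho_1(R^{13})=\rho_2(R^{13})=0. \tag{P8}\label{P8}
\end{gather}
Put $\delta(f)=\rho(f_1)$ and $\delta'(f)=\rho(f_2)$. Applying \eqref{P2} to $f_1g_2=g_2f_1$ gives
\begin{equation}\label{eq:star}
\delta(f)g_2-g_1\delta(f)=\delta'(g)f_1-f_2\delta'(g)\qquad(f,g\in B).
\end{equation}

\subsection{A Criterion for Wreath Modules}
In this subsection, $K$ is any commutative ring and $\sigma$ is arbitrary. Consider the following identities of operators on $M^{\otimes d}$, where $z\in B^{\otimes d}$ and $|i-j|=1$:
\begin{gather}
\sigma_i^Mz=\sigma_i(z)\sigma_i^M,\qquad \rho_i^Mz=\sigma_i(z)\rho_i^M+\rho_i(z),\tag{M2}\\
s(\sigma_i^M)^2+\rho_i^M\sigma_i^M+\sigma_i^M\rho_i^M=S_i\sigma_i^M,\qquad r(\sigma_i^M)^2+(\rho_i^M)^2=S_i\rho_i^M+R_i,\tag{M4}\\
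\sigma_i^M\sigma_j^M\sigma_i^M=\sigma_j^M\sigma_i^M\sigma_j^M,\qquad \rho_i^M\sigma_j^M\sigma_i^M=\sigma_j^M\sigma_i^M\rho_j^M,\tag{M5}\\
\rho_i^M\sigma_j^M\rho_i^M=s\,\sigma_j^M\rho_i^M\sigma_j^M+\rho_j^M\rho_i^M\sigma_j^M+\sigma_j^M\rho_i^M\rho_j^M,\tag{M6}\\
\rho_i^M\rho_j^M\rho_i^M+r\,\sigma_i^M\rho_j^M\sigma_i^M=\rho_j^M\rho_i^M\rho_j^M+r\,\sigma_j^M\rho_i^M\sigma_j^M.\tag{M7}
\end{gather}

\begin{prop}\label{prop:criterion}
Formula \eqref{eq:action} defines an $A_d$-action for every $\cH_d(s,r)$-module $N$ if and only if these identities hold.
\end{prop}

\begin{proof}
Taking $N$ to be the regular module, we see that the first condition means that the elements $\sigma_i^M\otimes h_i+\rho_i^M\otimes1$ satisfy the relations of $A_d$ in $\End_K(M^{\otimes d})\otimes\cH_d(s,r)$. Those with $|i-j|>1$ commute. For the other relations, compare coefficients in the basis $\{h_w\}$. The two relations in \eqref{eq:rel} give (M4) and (M2). In the braid relation, the coefficients of the elements $h_w$ of length $3$ and $2$ give (M5), those of length $1$ give (M6), and that of $1$ gives (M7).
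\end{proof}

\subsection{Affine Hecke Algebras}\label{sec:models}
Let $\lambda\in K$, and let $\beta(y)$ be either $\kappa y$ with $\kappa\in K^\times$, or $1$. Take $B=K[y^{\pm1}]$ and $S=\kappa$ in the first case, and $B=K[y]$ and $S=0$ in the second. Let $\HH_d(\beta,\lambda)$ be the quantum wreath product with
\[
R=\lambda,\qquad \rho(z)=\frac{\beta(y_1)}{y_1-y_2}\,\big(z-\sigma(z)\big).
\]
It satisfies \eqref{asm}; see \cite[\S3]{LM25}. Rescaling the generators identifies it with a classical algebra.
\begin{itemize}
\item If $\lambda\ne0$ and $\beta=\kappa y$, it is the affine Hecke algebra with a parameter $q\neq0,1$. Its simple modules are labeled by aperiodic multisegments \cite{AM00}.
\item If $\lambda\neq0$ and $\beta=1$, it is the degenerate affine Hecke algebra, whose simple modules are classified in \cite{Kl05}.
\item If $\lambda=0$, it is the nil-Hecke algebra, with the $y_i$ inverted when $\beta=\kappa y$. This is a matrix algebra over its center, so its simple modules correspond to multisets of eigenvalues.
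\end{itemize}

\section{The Ground Modules}

\subsection{The Local Structure of $\rho$}
Set $B_a=\End(L_a)=B/\fm_a$ if $a$ is ground, and $B_a=\varprojlim B/\fm_a^k$ if $a$ is affine. The following proposition is proved in Section \ref{app:local}.

\begin{prop}\label{prop:local}
Let $a$ be an affine color.
\begin{enua}
\item There is an isomorphism $B_a\cong\End(L_a)[[x]]$.
\item There is $u\in\End(L_a\otimes L_a)[[x_1,x_2]]$ such that the image of $\rho(z)$ in this ring is $(uz-\sigma(z)u)/(x_1-x_2)$ for all $z\in B\otimes B$. Moreover, $u(x,x)=\beta_a(x)P$ with $\beta_a\in K[[x]]^\times$.
\item $\Ext^1_B(L_a,L_b)=0=\Ext^1_B(L_b,L_a)$ for every color $b\ne a$.
\end{enua}
\end{prop}

We fix the isomorphisms in (a), but allow $x$ to be replaced by any other uniformizer of $K[[x]]$.

\subsection{Completions}
Fix a finite set $J\subseteq I$. Let $\fn_k=\bigcap_{a\in J}\fm_a^{k_a}$, where $k_a=k$ for affine $a$ and $k_a=1$ for ground $a$. Let $\fn_k^{(d)}$ be the kernel of $B^{\otimes d}\to(B/\fn_k)^{\otimes d}$. Then
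\[
\cB_d:=\varprojlim B^{\otimes d}/\fn_k^{(d)}=\prod_{\ba\in J^d}\End(L_{a_1}\otimes\dots\otimes L_{a_d})[[x_i: a_i\text{ affine}]].
\]
Denote the identity of the factor $\ba$ by $e(\ba)$, and the components of an element $Z$ by $Z_\ba$. Let $\Delta\in\cB_d$ be the element whose component $\ba$ is the product of the $x_i-x_j$ over all $i\ne j$ such that $a_i=a_j$ is affine. Put $\cB_d^\loc=\cB_d[\Delta^{-1}]$.

\begin{lem}\label{lem:inner}
There is $c\in\cB_2^\loc$ such that the image of $\rho(z)$ in $\cB_2$ is $cz-\sigma(z)c$ for all $z\in B\otimes B$. The components $c_{ab}$ do not depend on $J$. They are unique, except that any multiple of $P$ may be added to $c_{aa}$ when $a$ is ground.
\end{lem}

\begin{proof}
For affine $a$, take $c_{aa}=u/(x_1-x_2)$. For ground $a$, the map $z\mapsto P\rho(z)$ induces a derivation of the matrix algebra $\End(L_a\otimes L_a)$. It is therefore the commutator with some element $Pc_{aa}$.

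Let $a\neq b$, and choose $p\in\fm_b^k$ with $p\equiv1\pmod{\fm_a^k}$. Work modulo $\fm_a^k\otimes B+B\otimes\fm_b^k$, where $p_1=1$ and $p_2=0$, and put $c_{ab}=\delta(p)$. Taking $f=p$ in \eqref{eq:star} gives $\delta'(g)=c_{ab}g_2-g_1c_{ab}$. In particular, $\delta'(p)=-c_{ab}$. Taking $g=p$ then gives $\delta(f)=c_{ab}f_1-f_2c_{ab}$. By \eqref{P2}, the formula follows for all $z$. The case $z=p_1$ shows that $c_{ab}$ is unique, so these elements are compatible as $k$ grows.
\end{proof}

By the lemma, the maps $\rho_i$ extend continuously to $\cB_d$. Hence the multiplication of $A_d$ extends to the completion $\hA_d=\bigoplus_w\cB_dH_w$. Since $\Delta$ is symmetric and central in $\cB_d$, it is central in $\hA_d$. We obtain an embedding $\hA_d\subseteq\hA_d^\loc:=\bigoplus_w\cB_d^\loc H_w$. The finite-dimensional $\hA_d$-modules are exactly the finite-dimensional $A_d$-modules that are killed by some $\fn_k^{(d)}$.

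\begin{lem}\label{lem:complete}
Let $V$ be a finite-dimensional $A_d$-module with colors in $J$. If $V$ is simple, or if all colors in $J$ are affine, then $V$ is an $\hA_d$-module.
\end{lem}

\begin{proof}
The vectors killed by some $\fn_k^{(d)}$ form a subspace containing the $B^{\otimes d}$-socle of $V$. This subspace is an $A_d$-submodule, because $zH_i=H_i\sigma_i(z)-\rho_i\sigma_i(z)$ and $\rho_i$ is continuous. This proves the first case.

In the second case, restrict $V$ to any one tensor factor $B$. By Proposition \ref{prop:local}(c), the restriction is a direct sum of modules with a single color each. So it is killed by $\fn_k$ for large $k$.
\end{proof}

\subsection{Intertwiners}
Define
\begin{equation}\label{eq:tau}
\tau_i=H_i-c_i,\qquad T=S-c-\sigma(c),\qquad \gamma=R+(S-c)c .
\end{equation}
Then $\tau_iz=\sigma_i(z)\tau_i$ for $z\in\cB_d^\loc$. Any choice of reduced expressions gives a basis $\{\tau_w\}$ of $\hA_d^\loc$ over $\cB_d^\loc$. The next result is proved in Section \ref{app:braid}.

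\begin{prop}\label{prop:tau}
\begin{enua}
\item We have $\tau_i^2=T_i\tau_i+\gamma_i$. The element $\gamma$ is central in $\cB_2^\loc$, and $\sigma(\gamma)=\gamma$. The component $T_{ab}$ vanishes unless $a=b$ is ground, in which case $T_{aa}=s_aP$ with $s_a\in K$.
\item The elements $c_{aa}$, for ground $a$, can be chosen independently of $J$ and $d$ so that the $\tau_i$ satisfy the braid relations and
\begin{equation}\label{eq:AYBE}
c^{23}c^{13}=c^{13}(S^{12}-c^{12})+c^{12}c^{23}.
\end{equation}
\end{enua}
\end{prop}

We make this choice from now on, and put $r_a=\gamma_{aa}\in K$ for ground $a$.

\subsection{Existence of Wreath Modules}

\begin{thm}\label{thm:wreath}
Theorem \ref{thmA}\textup{(b)} holds with $\sigma^M=P$ and $\rho^M=c_{aa}$. For ground $a$, the set $\Irr(a,d)$ consists of the modules $L_a\wr N$ with $N$ simple.
\end{thm}

\begin{proof}
Suppose that a nonzero $A_d$-module restricts to a direct sum of copies of $L_a^{\otimes d}$. For $z\in\fm_{aa}$, it is killed by $H_1z^{12}-\sigma(z)^{12}H_1=\rho(z)^{12}$. Thus $\rho(z)\in\fm_{aa}$, and $a$ is ground.

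Conversely, let $a$ be ground and take $J=\{a\}$. Then $\hA_d=A_d/\fn_1^{(d)}A_d$, and its modules are exactly the $A_d$-modules in question. The elements $h_i=P_i\tau_i$ commute with $\cB_d=\End(L_a^{\otimes d})$. By Proposition \ref{prop:tau}, they satisfy the relations of $\cH_d(s_a,r_a)$. Comparing dimensions gives
\[
\hA_d\cong\End(L_a^{\otimes d})\otimes\cH_d(s_a,r_a),\qquad H_i\mapsto P_i\otimes h_i+(c_{aa})_i\otimes1 .
\]
This is the action \eqref{eq:action}, and the equivalence follows. The last assertion follows from Lemma \ref{lem:complete}.
\end{proof}

\subsection{A Morita Reduction}
Choose rank one idempotents $\varepsilon_a\in\End(L_a)$, and let $\varepsilon=\sum_\ba\varepsilon_{a_1}\otimes\dots\otimes\varepsilon_{a_d}$. This idempotent is full in $\cB_d$ and commutes with every $\tau_i$. So $\hA_d$ is Morita equivalent to $\cS_d:=\varepsilon\hA_d\varepsilon$. Put $Z_d=\varepsilon\cB_d\varepsilon=\prod_\ba K[[x_i:a_i\text{ affine}]]$. We keep the notation $\tau_i$ and $e(\ba)$ for the products of these elements with $\varepsilon$, and set
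\[
\psi_i=\tau_i+\sum_{a_i=a_{i+1}\text{ affine}}\frac{\beta_{a_i}(x_i)}{x_i-x_{i+1}}\,e(\ba).
\]

\begin{lem}\label{lem:basic}
For any choice of reduced expressions, $\{\psi_w\}$ is a basis of $\cS_d$ over $Z_d$, on either side. The algebra $\cS_d[\Delta^{-1}]$ is generated by $Z_d[\Delta^{-1}]$ and the $\tau_i$, with defining relations the braid relations and
\begin{equation}\label{eq:Srel}
\tau_iz=\sigma_i(z)\tau_i,\qquad
\tau_i^2e(\ba)=\begin{cases}(s_a\tau_i+r_a)e(\ba)&\text{if $a_i=a_{i+1}=a$ is ground},\\ \gamma_{a_ia_{i+1}}(x_i,x_{i+1})e(\ba)&\text{otherwise.}\end{cases}
\end{equation}
Consequently, $\cS_d$ is determined by the data $s_a$, $\beta_a$ and $\gamma_{ab}$.
\end{lem}

\begin{proof}
For affine $a$, the difference $c_{aa}-\beta_a(x_1)P/(x_1-x_2)$ has no pole, and $P$ acts trivially on $\varepsilon_a\otimes\varepsilon_a$. Thus $\psi_i=\varepsilon H_i'$ for some $H_i'\in H_i+\cB_d$ that commutes with $\varepsilon$. The products $H'_w$ form a basis of $\hA_d$ over $\cB_d$ by unitriangularity. This gives the first claim.

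The relations hold by Proposition \ref{prop:tau}. They suffice to express every element in the basis $\{\tau_w\}$, so they are defining. Finally, $\cS_d$ is the subalgebra generated by $Z_d$ and the $\psi_i$.
\end{proof}

\section{The Affine Colors}

In this section we determine the power series $\beta_a$ and $\gamma_{ab}$.

\subsection{An Algebra of Coefficients}
Let $J^\af$ be the set of affine colors in $J$, and assume that it is nonempty. Put
\[
\MM=\prod_{a\in J^\af}\End(L_a)((x)),\qquad \MM_+=\prod_{a\in J^\af}\End(L_a)[[x]].
\]
We call the elements of the center $\prod K((x))$ of $\MM$ \emph{scalar}, and write $\tr$ for the componentwise trace.

Let $Z\in\cB_2^\loc$ and $b\in J$. Expand the components $Z_{ba}$, for $a\in J^\af$, in powers of $x_1$, using $(x_1-x_2)^{-1}=-\sum_kx_1^kx_2^{-k-1}$. The result is an element of $\End(L_b)\otimes\MM[[x_1]]$, in which $x_1$ is absent if $b$ is ground. Its coefficients with respect to the $e_{ij}x_1^k$, where the $e_{ij}$ are matrix units, lie in $\MM$. We call them the \emph{coefficients of $Z$ at $b$}. Their span does not depend on the choice of uniformizers.

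\begin{lem}\label{lem:coeff}
There is a unital subalgebra $\fB\subseteq\MM$ that contains all coefficients of $c$, $\sigma(c)$ and $\gamma$, and satisfies
\begin{equation}\label{eq:fB}
\fB+\MM_+=\MM,\qquad \dim(\fB\cap\MM_+)<\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $\fa$ be the span of the coefficients of $c$ at all $b\in J$. Consider \eqref{eq:AYBE} with colors $b,b'$ in the first two factors and affine colors in the third, and expand in $x_1$ and $x_2$. The coefficients of the left side are all products of a coefficient of $c$ at $b'$ with one at $b$. Unless $b=b'$ is affine, the coefficients of the right side lie in $\fa$. If $b=b'$ is affine, this is true after multiplication by $x_1-x_2$, and that multiplication is injective on $(\MM/\fa)[[x_1,x_2]]$. Hence $\fa\fa\subseteq\fa$.

By \eqref{P2}, $F=\ker\delta$ and $F'=\ker\delta'$ are unital subalgebras of $B$. Let $\pi:B\to\MM_+$ be the natural map, and put $F_0=\pi(F)\cap\pi(F')$. We have $f_2c=cf_1$ for $f\in F$, and $cf_2=f_1c$ for $f\in F'$. So $F_0\fa+\fa F_0\subseteq\fa$, and $\fB:=F_0+\fa$ is a unital algebra.

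For $f\in F'$ and affine $a$, we have $uf_2=f_1u$, where $u$ is invertible. Setting $x_1=0$ shows that the image of $f$ in $B_a$ is determined by its constant term. Hence $\dim F_0<\infty$.

By \eqref{P8}, both $S$ and $R$ lie in $F\otimes F'$. In particular, $\rho(S)=0$. On the components involving an affine color we have $T=0$, so $S=c+\sigma(c)$ is $\sigma$-invariant there. By \eqref{P3}, so is $R$. The coefficients of $S$ and $R$ therefore lie in both $\pi(F')$ and $\pi(F)$, that is, in $F_0$. It follows that the coefficients of $\sigma(c)=S-c$ and of $\gamma=R+(S-c)c$ lie in $\fB$.

Finally, let $b$ be affine. Modulo $\MM_+$, the coefficient of $e_{ij}x_1^k$ in $c$ at $b$ equals $-\beta_b(x)x^{-k-1}e_{ji}$, placed in the component $b$. These elements form a basis of $\MM/\MM_+$. Together with $F_0$ and the finitely many coefficients at ground colors, they span $\fB$. This gives \eqref{eq:fB}.
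\end{proof}

\subsection{The Curve}
We first compute the pole of $\gamma$. For affine $a$, write $c_{aa}=\beta_a(x_1)P/(x_1-x_2)+c^0(x_1,x_2)$, where $c^0$ is a power series. Then $\gamma_{aa}=R+\sigma(c_{aa})c_{aa}$ equals
\[
-\frac{\beta_a(x_1)\beta_a(x_2)}{(x_1-x_2)^2}+P\,\frac{\beta_a(x_1)c^0(x_2,x_1)-\beta_a(x_2)c^0(x_1,x_2)}{x_1-x_2}+R+\sigma(c^0)c^0 .
\]
The numerator of the second term vanishes on the diagonal. Hence
\begin{equation}\label{eq:pole}
\gamma_{aa}+\frac{\beta_a(x_1)\beta_a(x_2)}{(x_1-x_2)^2}\in K[[x_1,x_2]].
\end{equation}
Add up the coefficients of $x_1^0$ in $\gamma$ at all $b\in J^\af$. By \eqref{eq:pole}, the result is a scalar element $\zeta\in\fB$ with a pole of order exactly two in every component.

\begin{prop}\label{prop:curve}
There is a finite disjoint union $X$ of projective lines with the following properties.
\begin{enua}
\item The set $J^\af$ is embedded in $X$, and the ring $K[[x]]$ in the component $a$ is identified with the completed local ring of $X$ at $a$.
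\item Every scalar element of $\fB$, and every element of $\tr(\fB)$, is the expansion of a rational function on $X$ that is regular outside $J^\af$.
\end{enua}
\end{prop}

\begin{proof}
By \eqref{eq:fB}, we can choose elements $w_1,\dots,w_n\in\fB\cap x^{-2}\MM_+$ whose images form a $K$-basis of $x^{-2}\MM_+/\MM_+$. Since $\zeta^{-1}x^{-2}\MM_+=\MM_+$, they form a basis of $x^{-2}\MM_+$ over $K[[\zeta^{-1}]]$. So they form a basis of $\MM$ over $K((\zeta^{-1}))$. Their $K[\zeta]$-span maps onto $\MM/\MM_+$, and hence has finite codimension in $\fB$. Thus $\fB$ is a finitely generated $K[\zeta]$-module, and the algebra $D=K(\zeta)\fB$ satisfies
\[
D\otimes_{K(\zeta)}K((\zeta^{-1}))=\MM .
\]

Let $E$ be the center of $D$. Then $E\otimes_{K(\zeta)}K((\zeta^{-1}))=\prod_{a\in J^\af}K((x))$. In particular, $E$ is a reduced finite-dimensional $K(\zeta)$-algebra. It is therefore the ring of rational functions on a finite disjoint union $X$ of smooth projective curves. The same tensor product is the product of the completions of $E$ at the poles of $\zeta$. This identifies $J^\af$ with the set of these poles, and proves (a). Every component of $X$ contains such a pole.

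Extending scalars from $E$ to $\prod K((x))$ turns $D$ into $\MM$. So $D$ is a product of central simple algebras over the fields making up $E$, and $\tr$ restricts to the reduced trace $D\to E$. The elements of $\fB$ are integral over $K[\zeta]$, hence so are their traces. An element of $E$ that is integral over $K[\zeta]$ is regular away from the poles of $\zeta$. This proves (b).

For $b\in J^\af$, let $t_b$ be the trace of the coefficient of $e_{11}x_1^0$ in $c$ at $b$. By (b) and the last paragraph of the proof of Lemma \ref{lem:coeff}, the function $t_b$ has a simple pole at $b$ and no other pole. The component of $X$ through $b$ is therefore a projective line, with coordinate $t_b$.
\end{proof}

The expansion of $t_b$ at $a$ is computed from $c_{ba}$ alone. It is nonconstant exactly when $a$ lies on the same component as $b$. In that case it determines the point $a$ and the identification in (a). So these data are unchanged when $J$ is enlarged, and we can make the following definition.

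\begin{Def}
Two affine colors are on the same \emph{line} if they lie on the same component of $X$, for one and hence every finite set $J$ containing them.
\end{Def}

Each line $\cL$ is thus a subset of a projective line $X_\cL$.

\subsection{The Normal Form}

\begin{thm}\label{thm:lines}
\begin{enua}
\item For each line $\cL$ there are a coordinate $y$ on $X_\cL$, finite on $\cL$, and a pair $(\beta,\lambda)$ as in Section \ref{sec:models} such that, with the uniformizers $y-y(a)$,
\begin{equation}\label{eq:normal}
\beta_a=\beta(y),\qquad \gamma_{ab}=\lambda-\frac{\beta(y_1)\beta(y_2)}{(y_1-y_2)^2}\qquad(a,b\in\cL).
\end{equation}
\item If $v\ne w$ are types, then $\gamma_{ab}$ is the same constant $\gamma_{vw}\in K$ for all $a\in v$ and $b\in w$.
\item Theorem \ref{thmB} holds.
\end{enua}
\end{thm}

\begin{proof}
Fix $J$. On each component of $X$, choose a coordinate $y$ that is finite on $J^\af$, and use $x=y-y(a)$ as the uniformizer at $a$.

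\emph{Step 1: the series $\beta_a$.}
Let $\Theta=(\mathrm{id}\otimes\tr)(c)$ and let $b\in J^\af$. By Proposition \ref{prop:curve}, the coefficients of $\Theta$ at $b$ are rational functions on $X$ that are regular away from $b$. They are constant on the components not containing $b$.

On the component containing $b$, the coefficients of $(y_1-y_2)\Theta$ are regular at $b$, and have at most a simple pole at $y=\infty$. So $(y_1-y_2)\Theta$ is a polynomial of degree at most one in $y_2$. Its value at $y_2=y_1$ is $(\mathrm{id}\otimes\tr)(\beta_bP)=\beta_b\cdot 1$. Therefore
\[
\Theta_{ba}=\frac{\beta_b(y_1)}{y_1-y_2}+(\text{a series in $y_1-y(b)$ alone})
\]
for all $a\in J^\af$ on this component.

Now fix $a\in J^\af$, and expand $\Theta_{ba}$ in powers of $x_2$ instead. The coefficient of $x_2$ is $\beta_b(y)/(y-y(a))^2$ if $b$ is on the same component as $a$, and is zero otherwise. As $b$ ranges over $J^\af$, these series form a scalar element of $\MM$. It is a sum of coefficients of $\sigma(c)$ at $a$, so it belongs to $\fB$. By Proposition \ref{prop:curve}, it is a rational function whose only pole is at $a$, of order two. Hence there is a single polynomial $\beta(y)$, of degree at most two, whose expansion at each color $b$ on this component is $\beta_b$.

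\emph{Step 2: the series $\gamma_{ab}$.}
For $b\in J$, the coefficients of $\gamma$ at $b$ are scalar elements of $\fB$. They are rational functions on $X$, with no pole except at $b$ when $b$ is affine. So they are constant on each component that does not contain $b$. Together with $\sigma(\gamma)=\gamma$, this proves (b); for two ground colors there is nothing to prove.

On the component containing an affine color $b$, consider
\[
G=\gamma+\frac{\beta(y_1)\beta(y_2)}{(y_1-y_2)^2}.
\]
Its coefficients at $b$ are regular at $b$ by \eqref{eq:pole}, and regular at $\infty$ because $\deg\beta\le2$. They have no other poles, so they are constant. Thus $G_{ba}$ depends neither on $a$ nor on $y_2$. By symmetry, $G$ is a single constant $\lambda$ on this component.

\emph{Step 3: the coordinate.}
The series $\beta_a$ is the residue of $c_{aa}$ along the diagonal, so $\beta_a(x)\partial_x$ does not depend on the uniformizer. By Step 1, these formal vector fields are the expansions of one global vector field on $X_\cL$. It does not vanish at any point of $\cL$. A nonzero vector field on a projective line has two zeros, counted with multiplicity. Choose $y$ so that the zeros are $\{0,\infty\}$ or $\{\infty,\infty\}$. Then $\beta=\kappa y$ in the first case, and $\beta=1$ after rescaling $y$ in the second. This coordinate is finite on $\cL$, so Steps 1 and 2 apply to it for every $J$. This proves (a).

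\emph{Step 4: the equivalence.}
For $\HH_d(\beta,\lambda)$, every color is affine and $c=\beta(y_1)/(y_1-y_2)$. So its data are also given by \eqref{eq:normal}. Let $J\subseteq\cL$ be finite. By Lemma \ref{lem:basic}, the algebra $\cS_d$ formed from $A_d$ and $J$ is isomorphic to the one formed from $\HH_d(\beta,\lambda)$ and $y(J)$. These isomorphisms are compatible with enlarging $J$. Part (c) now follows from Lemma \ref{lem:complete}.
\end{proof}

\section{The Simple Modules}

\subsection{Proof of Theorem \ref{thmC}}\label{sec:class}
By Lemma \ref{lem:complete}, we may fix $J$ and work with the finite-dimensional modules over $\cS=\cS_d$. For a word $\bv$ of length $d$ in the types meeting $J$, let $e(\bv)$ be the sum of the $e(\ba)$ such that each $a_i$ belongs to the $i$th letter of $\bv$.

\emph{Step 1: a grading.}
Place $Z_d[\Delta^{-1}]$ in degree zero. Give $\tau_ie(\bv)$ degree one if the letters $i$ and $i+1$ of $\bv$ are linked, and degree zero otherwise. The relations in Lemma \ref{lem:basic} are homogeneous, since $\tau_i^2e(\bv)=0$ in the linked case. The elements $\psi_ie(\bv)$ are homogeneous, so $\cS$ is nonnegatively graded. The degree of $\psi_we(\bv)$ is the number of inversions of $w$ at pairs of positions that carry linked letters. This number is bounded, so the ideal $\cS^{>0}$ is nilpotent. Therefore $\cS$ and its degree zero part $\cS^0$ have the same simple modules.

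\emph{Step 2: the degree zero part.}
If $\psi_we(\bv)$ has degree zero, then $w\bv$ is equivalent to $\bv$. Conversely, suppose that the letters $i$ and $i+1$ of $\bv$ are distinct and not linked. By Theorem \ref{thm:lines}(b), $\tau_i^2e(\bv)$ is a nonzero constant multiple of $e(\bv)$. So the idempotents attached to equivalent words are equivalent in $\cS^0$. It follows that $\cS^0$ is Morita equivalent to the product of the algebras $\cS_\bv:=e(\bv)\cS^0e(\bv)$, taken over the fixed words $\bv=v_1^{\mu_1}\cdots v_\ell^{\mu_\ell}$.

If $v_i=v_j$ with $i<j$, then some $v_k$ with $i<k<j$ is linked to $v_i$. Otherwise, two blocks could be merged, contrary to the minimality of $\ell$. Suppose that $w\bv=\bv$ and that $\psi_we(\bv)$ has degree zero. For each position, $w$ preserves the number of letters to its left that are linked to the letter in that position. So $w$ preserves each block, which means $w\in\Sigma_\mu$. Thus
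\[
\cS_\bv=\bigoplus_{w\in\Sigma_\mu}Z_d\,\psi_we(\bv).
\]
This is the completed tensor product of the algebras $\cS_{\mu_j}$ formed from the sets $v_j\cap J$. Since $K$ is algebraically closed, its finite-dimensional simple modules are the modules $\varepsilon D$, where $D=D_1\boxtimes\dots\boxtimes D_\ell$ and each $D_j\in\Irr(v_j,\mu_j)$ has colors in $J$.

\emph{Step 3: induction.}
Under the Morita equivalence, $\ind_\mu^dD$ corresponds to
\[
V=\cS e(\bv)\otimes_{\cS_\bv}\varepsilon D=\bigoplus_w\psi_w\otimes\varepsilon D,
\]
where $w$ runs over the shortest representatives of $\Sigma_d/\Sigma_\mu$. This module is graded and is generated in degree zero. Its degree zero part $\cS^0e(\bv)\otimes_{\cS_\bv}\varepsilon D$ is the simple $\cS^0$-module attached to $(\bv,D)$ in Step 2. Its positive part is $\cS^{>0}V$, which lies in the radical of $V$. Hence the head of $V$ is simple, and each finite-dimensional simple module arises exactly once.

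Finally, $V$ is simple if and only if its positive part is zero. Some $w$ as above inverts all pairs of positions from different blocks. So the positive part is zero exactly when no two of the $v_j$ are linked. \qed

\subsection{Proof of Corollary \ref{corD}}\label{sec:fd}
All colors are ground, by Proposition \ref{prop:local}(a). Take $J=I$, so that $\fn_1$ is the radical of $B$. By Lemma \ref{lem:inner}, the nilpotent ideal $\fn_1^{(d)}$ is stable under the $\sigma_i$ and $\rho_i$. Hence $\fn_1^{(d)}A_d$ is a nilpotent ideal of $A_d$, and it is zero exactly when $B$ is semisimple. In that case $A_d=\hA_d$. The nilpotent ideal $\cS^{>0}$ is zero exactly when no two colors are linked.

When both conditions hold, Section \ref{sec:class} shows that $A_d$ is Morita equivalent to
\[
\prod_{\sum_a\mu_a=d}\ \bigotimes_{a\in I}\cH_{\mu_a}(s_a,r_a).
\]
For $m\le d$, the algebra $\cH_d(s,r)$ is free over $\cH_m(s,r)$ and contains it as a bimodule summand. So the semisimplicity of the former implies that of the latter, and the criterion follows. By Tits' deformation theorem, the simple modules of a semisimple $\cH_m(s,r)$ are labeled by the partitions of $m$. Theorems \ref{thm:wreath} and \ref{thmC} give the remaining assertion. \qed

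\begin{rmk}
When $d=2$ and $\dim B<\infty$, the proofs use neither Proposition \ref{prop:tau}(b) nor the theory of lines. In this case Theorem \ref{thmC} and Corollary \ref{corD} require a PBW basis for $A_2$ only.
\end{rmk}

\section{Examples}

\subsection{The Case $\rho=0$}
Here every color is ground, and we may take $c=0$. Then $S$ acts on $L_a\otimes L_a$ as $s_aP$, and $R$ acts on $L_a\otimes L_b$ as $\gamma_{ab}$. Thus $S$ acts by a scalar only if $s_a=0$ or $\dim L_a=1$. For instance, take $B=\End(M)$ with $1<\dim M<\infty$, $S=P$ and $R=1$. The module $M$ is covered by Theorem \ref{thmA}, but not by the main theorem of \cite{LNX25}.

For the generalized Hu algebras of \cite{LNX25}, $B$ is the Hecke algebra of $\Sigma_m$, $S=0$, and $R$ is a central element. Two colors are linked exactly when $R$ kills $L_a\otimes L_b$. Theorem \ref{thmC} gives the simple modules for all $d$ and in every characteristic.

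\subsection{Ground and Affine Colors Together}
Take the parameters of $\HH_d(\kappa y,\lambda)$, but with $B=K[y]$. The color $y=0$ is ground, with $(s_0,r_0)=(\kappa,\lambda)$. The other colors form a single line $K^\times$, and the constant attached to the two types is $\lambda$.

If $\lambda\neq0$, the simple modules correspond to pairs consisting of a simple $\cH_m(\kappa,\lambda)$-module and a simple $\HH_{d-m}(\kappa y,\lambda)$-module, where $0\le m\le d$. If $\lambda=0$, the two types are linked. The simple modules then correspond to alternating sequences of simple modules of the two kinds.

\subsection{The Role of the Flip}

\begin{exa}\label{ex:id}
Let $K=\mathbb{C}$, $B=K\times K$, $\sigma=\mathrm{id}$, $\rho=0$, $S=0$ and $R=1$. Then $A_d=B^{\otimes d}\otimes K\Sigma_d$ is semisimple and has a PBW basis. The algebra $A_2$ has eight simple modules, whereas there are five bipartitions of $2$. So the pattern observed in \cite[\S1.3.3]{LNX25} does not extend to arbitrary $\sigma$.
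\end{exa}

\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop:local}}\label{app:local}
Write $L=L_a$ and $\fm=\fm_a$. The ideal $\fm_{aa}$ is generated by the elements $f_1$ and $f_2$ with $f\in\fm$. Since $a$ is affine, \eqref{P2} shows that $\delta(\fm)$ or $\delta'(\fm)$ acts nontrivially on $L\otimes L$. The proof uses only \eqref{P2}, and both this identity and the statement are invariant under $\rho\mapsto\sigma\rho\sigma$. So we may assume that $\delta(\fm)$ acts nontrivially.

\emph{Step 1: the bimodule $\fm/\fm^2$.}
For $f\in\fm$, equation \eqref{eq:star} says that $P\delta(f)$ commutes with every $g_2$ on $L\otimes L$. So $\delta(f)$ acts as $P(\xi(f)\otimes1)$ for some $\xi(f)\in\End(L)$. By \eqref{P2}, $\xi$ induces a nonzero bimodule map $\fm/\fm^2\to\End(L)$. Bimodules over a matrix algebra are semisimple, so this map is a split surjection. Choose $x\in\fm$ with $\xi(x)=1$ whose class in $\fm/\fm^2$ commutes with $B$.

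For $g\in\fm$, read \eqref{eq:star} with $f=x$ in $B/\fm\otimes B/\fm^2$. It becomes the identity $Pg_2=-x_2\delta'(g)$ in $B/\fm\otimes\fm/\fm^2$. Multiplying by $P$ shows that $g\in BxB+\fm^2$. Hence $\fm/\fm^2\cong\End(L)$.

\emph{Step 2: proof of \textup{(a)}.}
By Step 1, all the quotients $B/\fm^k$ are finite-dimensional. Lifting matrix units gives $B_a\cong\End(L)\otimes C$, where $C$ is a complete local algebra with residue field $K$ and one-dimensional cotangent space. Thus $C$ is a quotient of $K[[x]]$. Here, and in Step 3, $x$ denotes a generator of the maximal ideal of $C$ with the same class modulo $\fm^2$ as before.

Since $\rho(\fm_{aa}^{k+1})\subseteq\fm_{aa}^k$, the map $\rho$ extends to the completed tensor square of $B_a$. The element $u=\delta(x)$ is congruent to $P$ modulo the radical, so it is invertible. If $x^k=0\ne x^{k-1}$, then
\[
0=\delta(x^k)=u\sum_{i+j=k-1}x_1^ix_2^j\neq0,
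\]
which is absurd. Hence $C=K[[x]]$.

\emph{Step 3: proof of \textup{(b)}.}
Taking $f=g=x$ in \eqref{eq:star} gives $\delta'(x)=-u$. Taking only $g=x$, and then only $f=x$, gives
\[
(x_1-x_2)\delta(f)=uf_1-f_2u,\qquad (x_1-x_2)\delta'(g)=ug_2-g_1u .
\]
By \eqref{P2}, the formula for $\rho(z)$ follows. Setting $x_1=x_2$ shows that $Pu(x,x)$ commutes with $\End(L\otimes L)$. So it is a scalar power series, and its constant term is nonzero.

\emph{Step 4: proof of \textup{(c)}.}
Let $Y$ be a $B$-module of length two with composition factors $L$ and $L_b$. Choose $p\in\fm_b$ with $p\equiv1\pmod\fm$, and put $f=pxp$ with $x\in\fm$ as in Step 1. Then $f\in\fm\fm_b\cap\fm_b\fm$, so $f$ kills both $Y$ and $L$. Also $\xi(f)=1$, so $\delta(f)$ is invertible on $L\otimes L$. By \eqref{eq:star}, the identity $\delta(f)g_2=g_1\delta(f)$ holds on $L\otimes Y$ and on $Y\otimes L$. We apply it with $g\in\fm$.

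Suppose that $L$ is the submodule of $Y$. The operator $\delta(f)$ kills $L\otimes\fm Y$, so $\fm Y\cap L=0$. Since $\fm Y$ maps onto $L_b$, the extension splits.

Suppose that $L$ is the quotient of $Y$, and let $Y'$ be the submodule of vectors killed by $\fm$. The operator $\delta(f)$ maps $Y\otimes L$ into $Y'\otimes L$, so $Y'$ maps onto $L$. Since $Y'\cap L_b=0$, the extension splits. \qed

\subsection{Proof of Proposition \ref{prop:tau}}\label{app:braid}
We use the following observation. Suppose that $U\in\cB_d^\loc$ and $w\in\Sigma_d$ satisfy $Uz=w(z)U$ for all $z\in\cB_d$. Taking $z=e(\ba)$ and $z=x_ie(\ba)$ shows that
\begin{equation}\label{eq:twist}
U_\ba=0\ \text{ unless $w\ba=\ba$ and $w$ fixes every position with an affine color.}
\end{equation}
In the remaining case, $U_\ba$ is a central multiple of the operator permuting the tensor factors by $w$.

\subsubsection{The Quadratic Relation}
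Substituting $H=\tau+c$ in $H^2=SH+R$ gives $\tau^2=T\tau+\gamma$. The left side commutes with $\cB_2$. So $\gamma$ is central and $Tz=\sigma(z)T$ for all $z$. The form of $T$ now follows from \eqref{eq:twist}. In particular, $\sigma(T)=T$. Since $\tau$ commutes with $\tau^2$, we also get $\sigma(\gamma)=\gamma$. This proves (a).

\subsubsection{The Braid Defect}
For $|i-j|>1$, the element $H_i$ commutes with $c_j$, and hence $\tau_i$ commutes with $\tau_j$. It remains to treat $d=3$. Put $\Omega=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$. Moving all the $\tau_i$ to the right, we find
\begin{align*}
H_1H_2H_1&=\tau_1\tau_2\tau_1+c^{23}\tau_1\tau_2+c^{12}\tau_2\tau_1+c^{13}\tau_1^2+(c^{13}c^{21}+c^{12}c^{23})\tau_1+c^{12}c^{13}\tau_2+c^{12}c^{23}c^{12},\\
H_2H_1H_2&=\tau_2\tau_1\tau_2+c^{23}\tau_1\tau_2+c^{12}\tau_2\tau_1+c^{13}\tau_2^2+(c^{13}c^{32}+c^{23}c^{12})\tau_2+c^{23}c^{13}\tau_1+c^{23}c^{12}c^{23}.
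\end{align*}
These two elements are equal. By (a), it follows that $\Omega=U_1\tau_1+U_2\tau_2+U_0$ for some $U_j\in\cB_3^\loc$, with
\[
U_1=c^{23}c^{13}-c^{13}(S^{12}-c^{12})-c^{12}c^{23}.
\]
So \eqref{eq:AYBE} will follow once we know that $\Omega=0$.

We have $\Omega z=w_0(z)\Omega$, where $w_0=(1\,3)$. Hence \eqref{eq:twist} applies to $U_1$ and $U_2$ with $w$ a $3$-cycle, and to $U_0$ with $w=w_0$. Therefore $\Omega e(\ba)=0$ unless $\ba=(a,b,a)$ with $a$ ground. Moreover, $\Omega e(a,b,a)=U_0e(a,b,a)$ when $b\neq a$.

For $Z\in\cB_2^\loc$ we have $\tau_2\tau_1Z^{23}=Z^{12}\tau_2\tau_1$. The quadratic relation therefore gives
\begin{equation}\label{eq:Omega}
\tau_1\Omega+\Omega\tau_2=\tau_1^2\tau_2\tau_1-\tau_2\tau_1\tau_2^2=T^{12}\Omega .
\end{equation}
Let $b\ne a$, and multiply \eqref{eq:Omega} on the right by $e(a,b,a)$. Since $\Omega e(a,a,b)=0$ and $T^{12}e(a,b,a)=0$, we obtain $\tau_1U_0e(a,b,a)=0$. Hence $\Omega e(a,b,a)=0$.

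\subsubsection{The Normalization}
It remains to consider the component $(a,a,a)$ with $a$ ground, for which we may take $J=\{a\}$. The elements $h_i=P_i\tau_i$ commute with $\cB_3$ and satisfy $h_i^2=s_ah_i+\gamma_{aa}$. The element
\[
\Omega'=h_1h_2h_1-h_2h_1h_2=P^{13}\Omega
\]
commutes with $\cB_3$ and lies in the $\cB_3$-span of $1,h_1,h_2$. So $\Omega'=\alpha h_1+\alpha'h_2+\alpha''$ with $\alpha,\alpha',\alpha''\in K$. As in \eqref{eq:Omega}, we have $h_1\Omega'+\Omega'h_2=s_a\Omega'$. Comparing the coefficients of $h_1h_2$ and of $h_1$ gives $\alpha'=-\alpha$ and $\alpha''=0$.

Replacing $c_{aa}$ by $c_{aa}-tP$ replaces $h_i$ by $h_i+t$. This changes $\Omega'$ to
\[
(t^2+s_at+\alpha)(h_1-h_2).
\]
Since $K$ is algebraically closed, we can choose $t$ to make this zero. Make such a choice for every ground color. The preceding arguments apply to any choice of $c$, so now $\Omega=0$ on all components. This proves (b). \qed

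\end{document}
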